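# A SHORT PROOF OF BLOW-UP FOR THE STOCHASTIC NONLINEAR SCHRÖDINGER EQUATION WITH MULTIPLICATIVE NOISE

Claude

*Autonomous unpublished manuscript*

We give a short proof of a theorem of de Bouard and Debussche: under a nondegenerate multiplicative noise, every nonzero localized solution of the supercritical nonlinear Schrödinger equation blows up before any given time with positive probability. A constant shift of the noise gives the solution a focusing phase, and the pseudo-conformal identity shows that this phase forces blow-up.

*Key words and phrases.* Stochastic nonlinear Schrödinger equation, blow-up, pseudo-conformal identity, Cameron–Martin theorem.

**1. Introduction.** In a focusing medium, dispersion spreads a wave while the nonlinearity concentrates it. For the supercritical nonlinear Schrödinger equation either effect may prevail. Small solutions are global, whereas localized solutions of negative energy collapse in finite time [11].

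A random potential removes this distinction. After treating an additive noise in [2], de Bouard and Debussche proved in [4] that, with a nondegenerate multiplicative noise, every smooth and localized nonzero solution blows up before any prescribed time with positive probability. Fan and Wang [8] have since shown that this probability is very small for short times, and Millet and Roudenko [14] have given blow-up criteria for weak noise and data of positive energy.

The proof in [4], the only one we know, has three parts. Solutions of very negative energy blow up. A potential built from a singular solution of an auxiliary nonlinear equation steers any datum to very negative energy. Finally, the stochastic solution follows the controlled one with positive probability. This last part is a support theorem and accounts for most of the work. It requires a discretization of the noise, uniform estimates in weighted $H^2$ spaces, tightness and the identification of a limit.

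We keep from [4] the plan of steering the solution by a change of probability and then using the variance, but we change the target. Instead of a state of negative energy, we aim at $e^{i|x|^2/4T}u_0$ with $T$ small, that is, at the initial wave seen through a strong lens. This state differs from $u_0$ only by a phase, so a large constant potential produces it in an arbitrarily short time. During that time the noise is negligible, and no support theorem is needed.

Both ingredients have deterministic ancestors. The creation of a phase by a short and strong potential is a basic tool of bilinear control; see Duca and Nersesyan [5] and Duca and Pozzoli [6]. The pseudo-conformal identity is due to Ginibre and Velo [10], and quadratic phases were used by Cazenave and Weissler [1] to produce global solutions. Without noise, the blow-up of strongly focused data follows from criteria of Duyckaerts and Roudenko [7], which extend those of [13, 12].

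One hypothesis needs comment. The proof in [4] uses the boundedness of a function $f^1_\phi$, which measures the gradient of the noise, although the statement of the theorem omits it. In dimensions one and two we prove the theorem as printed, without this hypothesis. In dimension three we keep it, and we do not prove the statement without it (see Remark 5.2).

Section 2 fixes the notation and Section 3 gives the pseudo-conformal identity. Blow-up for focused data is proved in Section 4 and the main result in Section 5. Section 6 contains the justification of Itô's formula and one estimate which is needed only when $f^1_\phi$ is unbounded.

**2. Notation.** We write $(v,w)=\operatorname{Re}\int v\cdot\bar w\,dx$, and $\|\cdot\|$ is the norm of $L^2(\mathbb R^d)$. The Hilbert space $\Sigma$ consists of the functions $v\in H^1$ with $xv\in L^2$, normed by
$$\|v\|_\Sigma^2=\|v\|^2+\|\nabla v\|^2+\|xv\|^2 .$$

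Let $(\beta_k)$ be independent real Brownian motions on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$. Let $(e_k)$ be an orthonormal basis of $L^2(\mathbb R^d;\mathbb R)$ and $\phi$ a bounded operator on this space, with adjoint $\phi^*$. Put
$$\phi_k=\phi e_k,\qquad W=\sum_k\beta_k\phi_k,\qquad F_\phi=\sum_k\phi_k^2,\qquad f^1_\phi=\sum_k|\nabla\phi_k|^2 .$$
The equation is $i\,du-(\Delta u+|u|^{2\sigma}u)\,dt=u\circ dW$, whose Itô form is
$$du=-i(\Delta u+|u|^{2\sigma}u)\,dt-\tfrac12F_\phi u\,dt-iu\,dW. \tag{2.1}$$

The following assumption is in force throughout.

**(A)** *We have $d\le3$, $\sigma>2/d$ and $\phi\in\mathcal L_2^{0,2}$, that is, $\sum_k\|\phi_k\|_{H^2}^2<\infty$. If $d=3$, then $\sigma<2$ and $f^1_\phi$ is bounded.*

By Sobolev's embedding, $F_\phi$ is bounded, and so is $f^1_\phi$ when $d=1$. In all cases both functions belong to $L^q$ for $1\le q<\infty$. Thus $\phi$ is $\gamma$-radonifying into $W^{1,\alpha}$ for $2\le\alpha<\infty$, and the local theory applies.

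THEOREM 2.1 ([3], Theorem 4.1; [9], Proposition 2.1). *For $u_0\in H^1$, equation (2.1) has a maximal solution $u$ with $u(0)=u_0$, defined up to a stopping time $\tau^*>0$. It is unique among solutions which are continuous in $H^1$ and locally in $L^r_tW^{1,p}_x$, for a suitable Strichartz pair $(r,p)$. Almost surely, either $\tau^*=\infty$ or $\limsup_{t\uparrow\tau^*}\|u(t)\|_{H^1}=\infty$. If $d=3$, then $u\in L^{10}(0,t;W^{1,30/13})$ for all $t<\tau^*$.*

The last assertion is the one taken from [9]. We use it only to see that
$$|u|^{2\sigma}u\in L^2((0,t)\times\mathbb R^d),\qquad t<\tau^*. \tag{2.2}$$
Indeed, for $d=3$ we have $W^{1,30/13}\subset L^{10}$ and $4\sigma+2<10$, while for $d\le2$ the embedding $H^1\subset L^{4\sigma+2}$ suffices.

The letters $c$ and $C$ denote positive constants whose values may vary.

**3. The stochastic pseudo-conformal identity.** For $v\in\Sigma$, define the current $J(v)=\operatorname{Re}(i\bar v\nabla v)$ and the quantities
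$$M(v)=\|v\|^2,\qquad N(v)=\int|v|^{2\sigma+2}dx,\qquad H(v)=\frac12\|\nabla v\|^2-\frac{N(v)}{2\sigma+2},$$
$$V(v)=\|xv\|^2,\qquad G(v)=\int x\cdot J(v)\,dx,\qquad I(v)=\int|v|^2f^1_\phi\,dx .$$
Since $H^1\subset L^4$, we have $I(v)=\sum_k\|v\nabla\phi_k\|^2\le C\|v\|_{H^1}^2$. For real $a\in C_c^\infty$, the operator $D_av=i(2\nabla a\cdot\nabla v+v\Delta a)$ is symmetric, and
$$\int J(v)\cdot\nabla a\,dx=\tfrac12(D_av,v). \tag{3.1}$$

The evolution of the mass and of the energy is part of the local theory.

PROPOSITION 3.1 ([3], Propositions 4.4 and 4.5). *On $[0,\tau^*)$ we have $M(u)=M(u_0)$ and*
$$dH(u)=\tfrac12I(u)\,dt+\sum_k\Big(\int J(u)\cdot\nabla\phi_k\,dx\Big)d\beta_k. \tag{3.2}$$

We also need the variance identity of [4]. A proof is given in Section 6.1. Set
$$\kappa=\frac{d\sigma-2}{\sigma+1}>0.$$

PROPOSITION 3.2. *If $u_0\in\Sigma$, then $u$ is continuous in $\Sigma$ on $[0,\tau^*)$, and*
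$$\frac d{dt}\int a|u|^2dx=2\int J(u)\cdot\nabla a\,dx\quad\text{for all real }a\in H^2, \tag{3.3}$$
$$dV(u)=4G(u)\,dt,\qquad dG(u)=\big(4H(u)-\kappa N(u)\big)dt+\sum_k(xu,u\nabla\phi_k)\,d\beta_k. \tag{3.4}$$

For $s\in\mathbb R$, let $L_sv=xv+2is\nabla v$. The pseudo-conformal energy is
$$\mathcal E_s(v)=V(v)+4sG(v)+8s^2H(v)=\|L_sv\|^2-\frac{4s^2}{\sigma+1}N(v).$$

COROLLARY 3.3. *Let $u_0\in\Sigma\setminus\{0\}$, $T>0$ and $s=T-t$. On $[0,\tau^*)$,*
$$d\mathcal E_s(u)=\big(-4\kappa sN(u)+4s^2I(u)\big)dt+dY, \tag{3.5}$$
*where $Y$ is a continuous local martingale with $Y_0=0$ and*
$$d\langle Y\rangle\le16s^2I(u)\|L_su\|^2dt. \tag{3.6}$$
*Moreover, as long as $s>0$,*
$$\frac d{dt}\frac{\|xu\|}{s}\le\frac{\|L_su\|}{s^2}. \tag{3.7}$$

PROOF. Combining (3.2) and (3.4) gives (3.5) with $dY=4s\sum_k(L_su,u\nabla\phi_k)\,d\beta_k$. The Cauchy–Schwarz inequality then gives (3.6). The derivative in (3.7) equals
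$$\frac{V(u)+2sG(u)}{s^2\|xu\|}=\frac{(xu,L_su)}{s^2\|xu\|}.\qquad\square$$

**4. Blow-up for strongly focused data.** Consider the open subsets of $\Sigma$
$$\mathcal V_{A,T}=\{v\in\Sigma:\ V(v)+N(v)<A,\ \ \mathcal E_T(v)<AT^2\}.$$
A solution starting in $\mathcal V_{A,T}$ tends to focus after a time $T$ in a ball of radius of order $T$. We show that this would dissipate more pseudo-conformal energy than is available.

THEOREM 4.1. *Let $u_0\in\Sigma\setminus\{0\}$ and $A>0$. There is $T_0>0$ such that, for all $0<T\le T_0$ and $t_0\ge0$,*
$$\mathbb P\big(\tau^*>t_0,\ u(t_0)\in\mathcal V_{A,T}\big)>0\quad\Longrightarrow\quad\mathbb P(\tau^*\le t_0+T)>0 .$$

The next lemma, proved in Section 6.2, is used only when $f^1_\phi$ is unbounded, which under (A) requires $d=2$.

LEMMA 4.2. *Let $d=2$, $t_0\le t<\tau^*$, $t-t_0\le1$ and $N(u(t_0))\le A$. Then*
$$I(u(t))\le C\Big(1+\int_{t_0}^t\big(\|\nabla u\|^2+N(u)\big)dt'\Big)^{2/3},$$
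*where $C$ depends only on $A$, $M(u_0)$, $\sigma$ and $\phi$.*

PROOF OF THEOREM 4.1. Suppose that the implication fails for some $t_0$ and some $T\le1$. We bound $T$ from below, with constants depending only on $A$, $M(u_0)$, $d$, $\sigma$ and $\phi$.

Conditioning on an event of $\mathcal F_{t_0}$ does not change the law of the later Brownian increments. After conditioning and translating time, we may therefore assume that $t_0=0$ and that, almost surely, $u(0)\in\mathcal V_{A,T}$ and $\tau^*>T$.

The process $T^{-2}Y$ is a time-changed Brownian motion ([15], Chapter V), and a Brownian motion $B$ satisfies $\sup_{r\ge0}|B_r|(1+r)^{-5/9}<\infty$ almost surely. Hence there is an absolute constant $c_0$ such that, with probability at least $1/2$,
$$\sup_{[0,T]}Y\le c_0T^2\big(1+T^{-4}\langle Y\rangle_T\big)^{5/9}. \tag{4.1}$$
Fix a path satisfying (4.1). The rest of the proof is deterministic. With $s=T-t$, introduce the finite numbers
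$$X=1+\frac1{T^2}\Big(\sup_{[0,T]}\mathcal E_s(u)^++\int_0^TsN(u)\,dt\Big),\qquad S=\sup_{[0,T]}s^2I(u).$$

STEP 1. *The variance.* By the definition of $\mathcal E_s$,
$$\|L_su\|^2\le T^2X+4s^2N(u). \tag{4.2}$$
The right-hand side of (3.7) is thus at most $T\sqrt X/s^2+2\sqrt{N(u)}/s$. We integrate, using
$$\int_0^t\frac{\sqrt{N(u)}}{s}\le\Big(\int_0^tsN(u)\Big)^{1/2}\Big(\int_0^ts^{-3}\Big)^{1/2}\le\frac{T\sqrt X}{T-t},$$
and obtain
$$\|xu\|\le\sqrt A\,\frac sT+3T\sqrt X. \tag{4.3}$$

STEP 2. *We have $S\le CTX^{2/3}$.* If $f^1_\phi$ is bounded, this is immediate, since the conservation of mass gives $S\le CT^2$.

Otherwise $d=2$. From $2s\|\nabla u\|\le\|L_su\|+\|xu\|$, (4.2) and (4.3), we get
$$\|\nabla u\|^2\le C\big(T^{-2}+T^2Xs^{-2}+N(u)\big).$$
Also $\int_0^tN(u)\le T^2X/(T-t)$. Lemma 4.2 then gives $I(u)\le C(X/s)^{2/3}$, and the claim follows.

STEP 3. *We have $X\le C$.* By (3.5), for every $t\le T$,
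$$\mathcal E_{T-t}(u(t))+4\kappa\int_0^tsN(u)\le AT^2+4TS+\sup_{[0,T]}Y .$$
This bounds $\sup\mathcal E_s(u)^+$. It also bounds $\int_0^TsN(u)$, because at $t=T$ the first term is $V(u(T))\ge0$. Therefore
$$X\le C\Big(1+T^{-1}S+T^{-2}\sup_{[0,T]}Y\Big).$$
By (3.6), (4.2) and Step 2,
$$\langle Y\rangle_T\le16S\int_0^T\big(T^2X+4s^2N(u)\big)dt\le80\,ST^3X\le CT^4X^{5/3}.$$
With (4.1), this yields $X\le C(1+X^{2/3}+X^{25/27})$. Hence $X\le C$.

STEP 4. *Conclusion.* When $s\le T^2$, (4.3) now gives $\|xu\|\le CT$. By Chebyshev's inequality, half of the mass then lies in a ball of radius $CT$, and Hölder's inequality gives $N(u)\ge cT^{-d\sigma}$. Thus
$$CT^2\ge\int_{T-T^2}^TsN(u)\,dt\ge cT^{4-d\sigma}.$$
Since $d\sigma>2$, this is impossible for small $T$. $\square$

**5. Blow-up for any initial data.** It remains to bring the solution into one of the sets $\mathcal V_{A,T}$. This is where the nondegeneracy of the noise is used.

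5.1. *Main result.*

THEOREM 5.1. *Assume* (A) *and $\ker\phi^*=\{0\}$. For every $u_0\in\Sigma\setminus\{0\}$ and every $t>0$,*
$$\mathbb P(\tau^*<t)>0.$$

REMARK 5.2. Theorem 5.1 of [4] assumes $u_0\in H^2$ and $|x|^2u_0\in L^2$, which implies $u_0\in\Sigma$. Its proof approximates the control in $H^2$ by elements of the range of $\phi$. We use only the density of this range in $L^2$, which is what $\ker\phi^*=\{0\}$ means.

The statement in [4] does not mention $f^1_\phi$, but its proof needs this function to be bounded in every dimension; see Corollary 4.5 and inequality (5.1) there. For $d=3$, even the existence theorem that defines $\tau^*$ in [4] asks for more than $\phi\in\mathcal L_2^{0,2}$, since $H^2\not\subset W^{1,\alpha}$ when $\alpha>6$. Our theorem thus contains all that is proved in Theorem 5.1 of [4], and the printed statement when $d\le2$. We do not know whether the bound on $f^1_\phi$ can be dropped when $d=3$.

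5.2. *Creating a phase with the noise.*

PROPOSITION 5.3. *Assume $\ker\phi^*=\{0\}$. Let $u_0\in\Sigma$, $\psi\in C_c^\infty(\mathbb R^d;\mathbb R)$ and $\delta>0$. For all sufficiently small $\varepsilon>0$,*
$$\mathbb P\big(\tau^*>\varepsilon,\ \|u(\varepsilon)-e^{-i\psi}u_0\|_\Sigma<\delta\big)>0 .$$

PROOF. Let $\varepsilon\le1$. Since the range of $\phi$ is dense in $L^2$, we can choose $h\in L^2(\mathbb R^d;\mathbb R)$ with
$$\phi h=\psi/\varepsilon+r,\qquad\|r\|\le\varepsilon .$$
Note that $r\in H^2$. By the Cameron–Martin theorem, there is a probability $\mathbb Q$, equivalent to $\mathbb P$, under which the processes $\tilde\beta_k(t)=\beta_k(t)-t(h,e_k)$ are independent Brownian motions on $[0,\varepsilon]$. In (2.1) and (3.2) we then have
$$dW=(\psi/\varepsilon+r)\,dt+\sum_k\phi_k\,d\tilde\beta_k .$$

Set
$$U(t)=e^{-it\psi/\varepsilon}u_0,\qquad w=u-U,\qquad\theta=\varepsilon\wedge\inf\{t<\tau^*:\|w(t)\|_\Sigma\ge\delta\}.$$
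For $t\le\varepsilon$, the function $U(t)$ stays in $\mathcal K=\{e^{-i\lambda\psi}u_0:0\le\lambda\le1\}$, a compact subset of $\Sigma$ that does not depend on $\varepsilon$. Hence $\|u\|_\Sigma\le C$ on $[0,\theta]$, and $\theta<\tau^*$ by Theorem 2.1. Here and below, constants are independent of $\varepsilon$. The stochastic integrals that follow have bounded integrands up to time $\theta$, so their $\mathbb Q$-expectations vanish. We shall prove that
$$\mathbb E_{\mathbb Q}\|w(\theta)\|_\Sigma^2\to0\qquad\text{as }\varepsilon\to0. \tag{5.1}$$

We begin with the $L^2$ norm. In the differential of $(u,U)$ the two terms containing $\psi/\varepsilon$ cancel, leaving
$$d(u,U)=\Big[(i\nabla u,\nabla U)-\big(i|u|^{2\sigma}u+iru+\tfrac12F_\phi u,\,U\big)\Big]dt-\sum_k(iu\phi_k,U)\,d\tilde\beta_k .$$
The bracket is bounded on $[0,\theta]$, because $H^1\subset L^4\cap L^{2\sigma+2}$. Since $\|w\|^2=2M(u_0)-2(u,U)$, we obtain
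$$\mathbb E_{\mathbb Q}\|w(t\wedge\theta)\|^2\le C\varepsilon,\qquad t\le\varepsilon. \tag{5.2}$$

Next we compare the energies. A direct computation gives $\frac d{dt}H(U)=\varepsilon^{-1}\int J(U)\cdot\nabla\psi\,dx$. We subtract this from (3.2), and use (3.1) for the terms in $\psi$ and (3.3) for the term in $r$. This gives
$$\mathbb E_{\mathbb Q}\big[H(u(\theta))-H(U(\theta))\big]=\frac12\,\mathbb E_{\mathbb Q}\Big[\frac1\varepsilon\int_0^\theta\big(D_\psi(u+U),w\big)dt+\int r\big(|u(\theta)|^2-|u_0|^2\big)dx+\int_0^\theta I(u)\,dt\Big].$$
As $\|D_\psi(u+U)\|\le C$, the first term contributes at most $C\sqrt\varepsilon$, by (5.2). The other two contribute at most $C\varepsilon$. Moreover $V(U)=V(u_0)$, so (3.4) gives $|V(u(\theta))-V(U(\theta))|\le C\varepsilon$.

Finally, since $M(u)=M(U)$,
$$\|w\|_\Sigma^2=2\big[H(u)-H(U)\big]+\big[V(u)-V(U)\big]+\frac{N(u)-N(U)}{\sigma+1}-2(w,U)_\Sigma .$$
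For every $\eta>0$, the last two terms are bounded on $[0,\theta]$ by $\eta+C_\eta\|w\|$. For the first of them, this follows from $|N(u)-N(U)|\le C\|w\|_{L^{2\sigma+2}}$ and interpolation between $L^2$ and $H^1$. For the second, approximate the compact set $\mathcal K$ in $\Sigma$ by finitely many test functions $\zeta$, and note that $(w,\zeta)_\Sigma=(w,(1+|x|^2-\Delta)\zeta)$. Taking expectations at time $\theta$ and using (5.2), we find
$$\mathbb E_{\mathbb Q}\|w(\theta)\|_\Sigma^2\le\eta+C_\eta\sqrt\varepsilon,$$
which proves (5.1).

For small $\varepsilon$, the event $\{\|w(\theta)\|_\Sigma<\delta\}$ therefore has positive probability under $\mathbb Q$, and hence under $\mathbb P$. On this event $\theta=\varepsilon$. $\square$

5.3. *Proof of Theorem* 5.1. Let $A=1+V(u_0)+N(u_0)+4\|\nabla u_0\|^2$. Take $T_0$ from Theorem 4.1 and fix $0<T<\min(T_0,t/2)$. The function $v=e^{i|x|^2/4T}u_0$ has the same modulus as $u_0$, and
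$$L_Tv=2iTe^{i|x|^2/4T}\nabla u_0 .$$
Thus $\mathcal E_T(v)\le4T^2\|\nabla u_0\|^2$, and $v\in\mathcal V_{A,T}$.

Choose $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ near the origin, and put $a_R(x)=|x|^2\chi(x/R)^2$. These functions satisfy
$$|\nabla a_R|\le C\sqrt{a_R}\le C|x|,\qquad|\nabla^2a_R|\le C,\qquad|\Delta^2a_R|\le CR^{-2}. \tag{5.3}$$
By dominated convergence, $e^{ia_R/4T}u_0\to v$ in $\Sigma$ as $R\to\infty$. For large $R$, the open set $\mathcal V_{A,T}$ therefore contains a ball centred at $e^{ia_R/4T}u_0$. Proposition 5.3, with $\psi=-a_R/4T$, provides $\varepsilon<t/2$ such that
$$\mathbb P\big(\tau^*>\varepsilon,\ u(\varepsilon)\in\mathcal V_{A,T}\big)>0 .$$
Theorem 4.1 gives $\mathbb P(\tau^*\le\varepsilon+T)>0$, and $\varepsilon+T<t$. $\square$

**6. Proofs of technical results.**

6.1. *Proof of Proposition* 3.2. By stopping, we may assume that the time interval, the $H^1$ norm of $u$ and the norm in (2.2) are bounded. Equation (2.1) holds in $H^{-1}$, so $u_n=e^{\Delta/n}u$ is an Itô process in $H^2$.

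Let $a\in C_c^\infty$ be real, and let $B$ be either multiplication by $a$ or $\frac12D_a$. In both cases $B$ is symmetric and bounded from $H^1$ to $L^2$. For $v\in H^2$, integration by parts shows that $Q_B(v)=2(Bv,-i\Delta v)$ equals, respectively,
$$2\int J(v)\cdot\nabla a\,dx\qquad\text{or}\qquad2\sum_{j,l}\int\partial_j\partial_la\,\operatorname{Re}(\partial_jv\,\partial_l\bar v)\,dx-\frac12\int|v|^2\Delta^2a\,dx .$$
Both expressions are continuous on $H^1$.

Apply Itô's formula to $(Bu_n,u_n)$ and let $n\to\infty$. We have $Bu_n\to Bu$ in $L^2$ and $e^{\Delta/n}(u\phi_k)\to u\phi_k$ in $\ell^2(H^1)$, with uniform bounds, while (2.2) controls the nonlinear term. By dominated convergence,
$$d(Bu,u)=\Big[Q_B(u)-2(Bu,i|u|^{2\sigma}u)-(Bu,F_\phi u)+\sum_k(B(u\phi_k),u\phi_k)\Big]dt-2\sum_k(Bu,iu\phi_k)\,d\beta_k .$$
The last two terms in the bracket cancel. Indeed, both $(Bu,F_\phi u)$ and the sum are equal to $\int aF_\phi|u|^2dx$ in the first case, and to $\int F_\phi J(u)\cdot\nabla a\,dx$ in the second.

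In the first case $(Bu,ibu)=0$ for real $b$, and we obtain (3.3) for $a\in C_c^\infty$. It extends to $a\in H^2$ by density.

In the second case $-2(Bu,ibu)=-\int b\operatorname{div}(|u|^2\nabla a)\,dx$. We take $b=|u|^{2\sigma}$ and $b=\phi_k$ and integrate by parts; for $b=|u|^{2\sigma}$ this is allowed because $|u|^{2\sigma+2}\in W^{1,1}$ for almost every $t$, by (2.2). The result is
$$d\int J(u)\cdot\nabla a\,dx=\Big[Q_B(u)-\frac\sigma{\sigma+1}\int|u|^{2\sigma+2}\Delta a\,dx\Big]dt+\sum_k(u\nabla a,u\nabla\phi_k)\,d\beta_k. \tag{6.1}$$

Now take $a=a_R$. By (3.3) and (5.3),
$$\frac d{dt}\int a_R|u|^2dx\le C\|\nabla u\|\Big(\int a_R|u|^2dx\Big)^{1/2},$$
so $V(u)$ is bounded, by Fatou's lemma. Using (5.3), we can then let $R\to\infty$ in (3.3) and (6.1) by dominated convergence. For the stochastic integral, the quadratic variation of the error is at most $\int\|(\nabla a_R-2x)u\|^2I(u)\,dt$, which tends to zero. We obtain $dV(u)=4G(u)\,dt$ and
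$$dG(u)=\Big(2\|\nabla u\|^2-\frac{d\sigma}{\sigma+1}N(u)\Big)dt+\sum_k(xu,u\nabla\phi_k)\,d\beta_k,$$
which is (3.4). Finally, $xu$ is weakly continuous in $L^2$ and has a continuous norm, so it is continuous. $\square$

6.2. *Proof of Lemma* 4.2. Write $\rho=|u|^2$, $\rho_\lambda=e^{\lambda\Delta}\rho$ for $0<\lambda\le1$, and
$$Z=1+\int_{t_0}^t\big(\|\nabla u\|^2+N(u)\big)dt' .$$
Since $\sigma>1$, we can fix $\gamma\in(3/2,2)$ with $q:=4\gamma-2\le2\sigma+2$. We use the inequality $\|u\|_{L^m}^m\le M(u)+N(u)$ for $m=q$ and $m=2\gamma$.

By (3.3), $\partial_t\rho_\lambda=-2\operatorname{div}e^{\lambda\Delta}J(u)$. With $1/b=1/2+1/q$, this gives
$$\|\partial_t\rho_\lambda\|_{L^b}\le C\lambda^{-1/2}\|\nabla u\|\,\|u\|_{L^q}.$$
Since $(\gamma-1)b'=q/2$, we also have $\|\rho_\lambda^{\gamma-1}\|_{L^{b'}}\le\|u\|_{L^q}^{2\gamma-2}$. Hence
$$\frac d{dt}\int\rho_\lambda^\gamma\,dx\le C\lambda^{-1/2}\|\nabla u\|\,\|u\|_{L^q}^{q/2}\le C\lambda^{-1/2}\big(1+\|\nabla u\|^2+N(u)\big).$$
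Integrating from $t_0$, we obtain
$$\|\rho_\lambda(t)\|_{L^\gamma}\le C\lambda^{-1/(2\gamma)}Z^{1/\gamma}. \tag{6.2}$$

Let $f=f^1_\phi$. For $1\le m<2$, the inequalities of Hölder and Sobolev give $\|\nabla f\|_{L^m}\le C\sum_k\|\phi_k\|_{H^2}^2$. The heat kernel estimates in the plane then yield
$$\|\Delta e^{\lambda\Delta}f\|_{L^{\gamma'}}\le C\lambda^{-1/2-1/m+1/\gamma'} .$$
Together with (6.2), this gives
$$I(u(t))=\int f\,e^{2\Delta}\rho\,dx-2\int_0^1\!\!\int\rho_\lambda\,\Delta e^{\lambda\Delta}f\,dx\,d\lambda\le C+CZ^{1/\gamma}\int_0^1\lambda^{\frac12-\frac1m-\frac3{2\gamma}}\,d\lambda .$$
Because $\gamma>3/2$, the last integral converges for $m$ close to $2$, and $Z^{1/\gamma}\le Z^{2/3}$. $\square$
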